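# Smooth Adjoints of Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adjoint curve of a generic polygon is smooth. We determine which simple $d$-polytopes share this property, up to finitely many combinatorial types across all dimensions. Apart from polygons, they are the polytopes with at most $d+2$ facets and the dual neighborly polytopes with $d+3$ facets. The proof rests on a condition on nonfaces which is necessary in every dimension and sufficient up to dimension five. We also extend Telen's bound on the singular locus of the universal adjoint from generic polygons to all simple polytopes that are not products.

## 1 Introduction

Let $P=\{y\in\mathbb R^d: Uy+z\ge 0\}$ be a polytope of dimension $d\geq2$ with $n$ facets, one for each row $u_i$ of $U$. Warren's *adjoint* [10] is the polynomial
$$\operatorname{adj}_P(y)=\operatorname{Vol}(P-y)^\circ\cdot\prod_{i=1}^n(u_i\cdot y+z_i).$$
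Homogenizing it to degree $r=n-d-1$ defines the *adjoint hypersurface* $A_P\subset\mathbb P^d$. If $P$ is simple with normal fan $\Sigma$, then $\operatorname{adj}_P(y)=\operatorname{Adj}_\Sigma(Uy+z)$, where
$$\operatorname{Adj}_\Sigma(x)=\sum_{\sigma\in\Sigma(d)}|\det U_\sigma|\prod_{i\notin\sigma}x_i$$
is Telen's *universal adjoint* [9, Lemma 4.4]. Its zero locus is $\mathcal A_\Sigma\subset\mathbb P^{n-1}$.

For an $n$-gon, put $u_{ij}=|\det U_{ij}|$ and suppose that $4\nmid n$ or $u_{12}u_{34}\cdots u_{n-1,n}\ne u_{23}u_{45}\cdots u_{1n}$. Telen proves that $\mathcal A_\Sigma$ is then irreducible with $\dim\operatorname{Sing}(\mathcal A_\Sigma)\le n-4$. He deduces that the affine adjoint curve is smooth for generic $z$ [9, Theorem 7.11, Corollary 7.14]. We ask what becomes of these statements in arbitrary dimension.

View $\Sigma$ as a simplicial complex on $[n]=\{1,\dots,n\}$, so that $S\in\Sigma$ means that the facets in $S$ meet. The minimal nonfaces are the *primitive collections*. For a nonface $S$, let
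$$C(S)=\{i\in S: S\setminus i\in\Sigma\}.$$
This is the intersection of the primitive collections contained in $S$. Our criterion for smoothness is
$$|S|+|C(S)|\ge d+1\quad\text{for every nonface }S.\tag{$*$}$$
Applied to primitive collections, $(*)$ forces $P$ to be *dual neighborly*: any $\lfloor d/2\rfloor$ facets meet.

**Example 1.1.** Every polygon satisfies $(*)$. For $d=3$, the condition says that no three facets are pairwise disjoint. For $d=4$, it says that any two facets meet, and that among any four facets some three meet. The dual of the cyclic $4$-polytope with eight vertices is dual neighborly, but violates $(*)$ at $S=\{1,3,5,7\}$.

If $n\le d+2$, then $A_P$ is empty or a hyperplane. Our main theorem concerns the other cases.

**Theorem 1.2.** *Let $P$ be a simple $d$-polytope with $n\ge d+3$ facets.*

1. *If $A_P$ is smooth, then $(*)$ holds.*
2. *For $n=d+3$, condition $(*)$ holds if and only if $P$ is dual neighborly. In that case $A_P$ is smooth whenever the facet hyperplane arrangement is simple.*
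3. *If $d\le5$ and $(*)$ holds, then a generic polytope of the combinatorial type of $P$ has a smooth adjoint.*
4. *If $d\ge3$, $n\ge d+4$ and $(*)$ holds, then $d\le67$ and $n\le d+18$.*

Thus smooth adjoint quadrics exist in every dimension. For $d\ge68$, they are the only smooth adjoints that are not linear. The bounds do not require simplicity.

**Corollary 1.3.** *If a polytope of dimension $d\ge3$ has a smooth adjoint of degree $r\ge3$, then $d\le67$ and $r\le17$. In particular, there are only finitely many combinatorial types of such polytopes.*

We expect that $(*)$ is always sufficient for generic smoothness, but we do not prove this. The undecided cases are the finitely many types that satisfy $(*)$ with $6\le d\le67$ and $3\le r\le17$. The constants $67$ and $17$ are unlikely to be sharp.

**Related work.** The closest work is by Brüser, Kummer and Pavlov [3, Section 4]. They classify the $3$-polytopes with simple arrangement that can have a smooth adjoint, and the case $d=3$ of parts 1 and 3 recovers their classification. They also give a four-dimensional example and prove finiteness in each fixed dimension $d\ge3$. Corollary 1.3 bounds the dimension as well.

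Kohn and Ranestad [8] characterize $A_P$ by interpolation when the arrangement is simple. Brüser and Weigert [4] treat arbitrary arrangements by prescribing multiplicities. Our proof of part 1 extends Telen's equations for singular points along primitive collections [9, Proposition 7.3] to all nonfaces. Section 7 applies a theorem of Bath, Mustaţă and Walther [2].

**Outline and contributions.** Section 2 constructs polytopes whose adjoints are smooth cubic threefolds and fourfolds, so the finite list in Corollary 1.3 reaches dimension five. Section 3 treats the facet normals as variables and proves part 1. Section 4 turns $(*)$ into a discrepancy bound for Gale diagrams and proves part 4. Sections 5 and 6 prove parts 2 and 3. Section 7 returns to a fixed normal fan. There we remove the hypothesis from Telen's statements above and extend them to higher dimension (Theorem 7.1).

**Notation.** Let $w=(z\,|\,U)$, with rows $w_i$, and put $\ell_i=z_iy_0+u_i\cdot y$. The arrangement is *simple* if all maximal minors of $w$ are nonzero. Let $M=\mathbb C^{n\times(d+1)}$. The matrices realizing a simple combinatorial type form a nonempty open set of real points of $M$, and *generic* refers to the Zariski topology on $M$. A hypersurface is *smooth* if its equation and the partial derivatives have no common zero. We write $\operatorname{lk}(S)$ for the link of a face.

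## 2 Two cubics

We recall Gale duality [12, Chapter 6]. For a polytope with simple arrangement, choose $g_1,\dots,g_n\in\mathbb R^r$ with $\operatorname{im}(w)=\{x:\sum x_ig_i=0\}$. Complementary maximal minors of $w$ and $g$ agree up to signs and a common factor. In particular, any $r$ of the $g_i$ are independent. Moreover,
$$S\in\Sigma\iff 0\in\operatorname{conv}\{g_i:i\notin S\}.\tag{1}$$
Every configuration in general position with at least two vectors in each open half-space arises in this way.

Take a convex polygon with vertices $q_1,\dots,q_m$ and interior points $a,b,c$, all in general position. Use the Gale vectors $(q_j,1)$ and $-(a,1),-(b,1),-(c,1)$. For a run $I$ of $1\le|I|\le m-2$ consecutive vertices, let $S_I$ consist of $I$ and the interior points lying outside the convex hull of $I$ and its two neighbors. Separating by lines in (1) shows that the nonfaces are the sets containing $abc$ or some $S_I$.

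**Example 2.1.** In a regular pentagon, place $a$ and $b$ just inside the midpoints of the edges $12$ and $34$. Place $c$ just inside vertex $5$, toward the center. Here $d=4$ and $n=8$. The primitive collections are the five cyclically consecutive triples and
$$abc,\quad 1bc,\ 2bc,\ 3ac,\ 4ac,\ 5ab,\quad 12b,\ 23c,\ 34a,\ 45a,\ 51b.$$
No $4$-set contains four of them, so $(*)$ holds. By Theorem 1.2, the generic adjoint is a smooth cubic threefold.

**Example 2.2.** In a regular hexagon, place $a,b,c$ near the center, in the directions of the midpoints of the edges $12,34,56$. Here $d=5$ and $n=9$. The primitive collections are the six cyclically consecutive triples and
$$abc,\quad 23c,\ 45a,\ 61b,\quad 12bc,\ 34ac,\ 56ab.$$
One reads off that a $4$-set contains at most two of them, and that those contained in any $5$-set have a common element. This is $(*)$. The generic adjoint is a smooth cubic fourfold.

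## 3 First properties

Fix a simple polytope $P$ and put $\epsilon_\sigma=\operatorname{sign}\det U_\sigma$. Adjacent maximal cones lie on opposite sides of their common wall. Hence $\xi=\sum_\sigma\epsilon_\sigma e_\sigma\in\bigwedge^d\mathbb C^n$ is a fundamental cycle of the sphere $\Sigma$. Keeping the signs fixed, define for every $w=(x\,|\,U)\in M$
$$F(w)=\sum_{\sigma\in\Sigma(d)}\epsilon_\sigma\det U_\sigma\prod_{i\notin\sigma}x_i.$$
Choose $j\in[n]$ and define a form of degree $r$ in $(y_0,y)$ by
$$a_w=\sum_{\sigma\not\ni j}\epsilon_\sigma\det(w_j,w_\sigma)\prod_{i\notin\sigma\cup j}\ell_i.\tag{2}$$

**Lemma 3.1.** *We have $y_0a_w=F(\ell\,|\,U)$, where $\ell=(\ell_1,\dots,\ell_n)^t$. Thus $A_P=V(a_w)$ when $w$ realizes $\Sigma$. Moreover, $a_w(ge_0)=\det(g)^{-1}F(wg)$ for $g\in\mathrm{GL}_{d+1}$, where $e_0=(1,0,\dots,0)^t$.*

*Proof.* Replacing the first column of $(w_j,w_\sigma)$ by the corresponding entries of $\ell$ multiplies the determinant by $y_0$. Expand along that column. Then $y_0a_w$ is the image of the boundary $\partial(e_j\wedge\xi)=\xi$ under the linear map $e_\sigma\mapsto\det U_\sigma\prod_{i\notin\sigma}\ell_i$. This proves the first identity, which gives $a_w(e_0)=F(w)$. Finally, (2) shows that $a_{wg}(e_0)=\det(g)\,a_w(ge_0)$. ∎

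The set of $w\in M$ for which $V(a_w)$ is smooth is Zariski open. So the generic polytope of type $\Sigma$ has a smooth adjoint as soon as one complex $w$ gives a smooth hypersurface.

**Lemma 3.2.** *The hypersurface $\mathcal X\subset M\times\mathbb P^d$ defined by $a_w$ is isomorphic to $V(F)\times\mathbb C^d$ over each standard chart of $\mathbb P^d$. Let $M^\circ\subseteq M$ be dense, open and $\mathrm{GL}_{d+1}$-stable. If $\operatorname{Sing}V(F)\cap M^\circ$ has codimension greater than $d$ in $M$, then $V(a_w)$ is smooth for generic $w$.*

*Proof.* On a chart, choose $g_y\in\mathrm{GL}_{d+1}$ depending regularly on $y$ with $g_ye_0=y$. The isomorphism is $(w,y)\mapsto(wg_y,y)$. Under the hypothesis, the singular points of $\mathcal X$ over $M^\circ$ form a set of dimension less than $\dim M$. The generic fiber of $\mathcal X\to M$ avoids them, and generic smoothness applies. ∎

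*Proof of Theorem 1.2(1).* By openness, we may assume that any $d+1$ of the forms $y_0,\ell_1,\dots,\ell_n$ are independent. Suppose that a nonface $S$ has $|S|+|C(S)|\le d$. Put
$$I=\langle\ell_i:i\in S\rangle,\qquad Q=I^2+\langle\ell_i:i\in C(S)\rangle.$$
Every $\sigma\in\Sigma(d)$ omits an element of $S$. If it omits only one, that element lies in $C(S)$. Hence $y_0a_w\in Q$ by Lemma 3.1.

In coordinates that include $y_0$ and the $\ell_i$ for $i\in S$, the ideal $Q$ is generated by monomials not involving $y_0$. Therefore $a_w\in Q$, that is,
$$a_w\equiv\sum_{i\in C(S)}q_i\ell_i\pmod{I^2}$$
with forms $q_i$ of degree $r-1\ge1$. The $\ell_i$ for $i\in S$ and the $q_i$ are at most $d$ forms, so they have a common zero in $\mathbb P^d$. This point is singular on $A_P$. ∎

## 4 Gale diagrams

Condition $(*)$ is combinatorial, so in this section we may assume that the arrangement is simple. We first note that $(*)$ survives the removal of facets.

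**Lemma 4.1.** *If a simple $d$-polytope with $n$ facets satisfies $(*)$ and $d+1\le n'\le n$, then so does some simple $d$-polytope with $n'$ facets.*

*Proof.* The complex $\Sigma$ is the boundary of the polar polytope, whose vertices are in general position. The convex hull of a set $E$ of $n'$ of these vertices is a simplicial $d$-polytope. Its boundary complex $\Sigma'$ contains every face of $\Sigma$ that lies in $E$. So each nonface $S\subseteq E$ of $\Sigma'$ is a nonface of $\Sigma$, and $C(S)$ can only grow on passing to $\Sigma'$. ∎

Call $K\subseteq\mathbb R^r\setminus\{0\}$ a *strict cone* if it is closed under addition and positive scaling. Its *discrepancy* is
$$\delta(K)=\#\{i:g_i\in K\}-\#\{i:-g_i\in K\}.$$

**Lemma 4.2.** *If $(*)$ holds, then $|\delta(K)|\le r$ for every strict cone $K$.*

*Proof.* By (1), the set $S=\{i:g_i\notin K\}$ is a nonface, and every $i\in C(S)$ has $-g_i\in K$. Hence $\delta(K)\le n-|S|-|C(S)|\le r$. The lower bound follows from $\delta(-K)=-\delta(K)$. ∎

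For $r=3$, this limits the size of subsets in convex position in the real projective plane, a notion studied in [1]. We use the cups and caps theorem of Erdős and Szekeres [5]. It says that among $\binom84+1=71$ points in the plane, no three collinear and no two on a vertical line, some six lie on the graph of a strictly convex or strictly concave function.

*Proof of Theorem 1.2(4).* **The dimension.** By Lemma 4.1, we may take $n=d+4$, so that $r=3$. Choose coordinates in which $g_n=(0,1,0)$ and all other $g_i$ have a nonzero last coordinate. Divide each of these by its last coordinate. We obtain $n-1$ points in the plane, no three collinear and no two on a vertical line.

Suppose that $d\ge68$, so that $n-1\ge71$. Choose six points as in the cups and caps theorem. Add $g_n$ in the convex case and $-g_n$ in the concave case. These vectors generate a pointed cone with seven extreme rays, each containing exactly one of the vectors $\pm g_i$.

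Remove the origin from this cone. Obtain $K^+$ by also removing the extreme rays that contain some $-g_i$, and $K^-$ by instead removing those that contain some $g_i$. Both are strict cones, and
$$\delta(K^+)-\delta(K^-)=7.$$
This contradicts Lemma 4.2. Hence $d\le67$.

**The number of facets.** By Lemma 4.1, it suffices to exclude $n=d+19$ for $3\le d\le67$. Let $f=|\Sigma(d)|$. By $(*)$, every $d$-subset of $[n]$ contains a face of size $d-1$. There are $df/2$ such faces. Each lies in twenty $d$-sets, two of which belong to $\Sigma$. Therefore
$$\binom{d+19}{19}\le(9d+1)f.\tag{3}$$
With $k=\lfloor d/2\rfloor$, the upper bound theorem [12, Section 8.4] gives
$$f\le\binom{19+k}{19}+\binom{19+\lfloor(d-1)/2\rfloor}{19}\le2\binom{19+k}{19}.$$
For $d=4$ we get $f\le230$, and (3) reads $8855\le8510$, which is false. For the other values, (3) implies
$$R(d):=\prod_{i=1}^{19}\frac{d+i}{k+i}\le18d+2.$$
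We have $R(3)=77$, $R(5)>202$, $R(6)=115$ and $R(7)>427$, each exceeding $18d+2$. If $d_0$ is even and $d\ge d_0$, then $R(d)\ge R(d_0)$, since $(d+i)/(d/2+i)$ increases with $d$. Now $R(8)>250$ excludes $8\le d\le13$, and $R(14)>1244$ excludes $14\le d\le67$. ∎

*Proof of Corollary 1.3.* An arbitrary polytope is a limit of simple polytopes with the same $n$ facet normals and a common normal fan $\Sigma$. By continuity of the dual volume, its adjoint is the form $a_w$ attached to $\Sigma$. If that form defines a smooth hypersurface, so do the adjoints of nearby simple polytopes. Apply parts 1 and 4 of Theorem 1.2. ∎

## 5 Quadrics

*Proof of Theorem 1.2(2).* We show that $A_P$ is smooth if $P$ is dual neighborly with simple arrangement and $r=2$. Every simple type has a realization with simple arrangement, so part 1 then gives the stated equivalence.

**A normal form.** Order the $2n$ vectors $\pm g_i$ counterclockwise. Group the $g_i$ into maximal runs containing no $-g_j$. Runs of the two signs alternate and are exchanged by the antipodal map, so the number of runs is odd. Label them $G_0,\dots,G_{2s}$, with indices modulo $2s+1$. Then $-G_p$ lies between $G_{p+s}$ and $G_{p+s+1}$; compare [6, Section 6.3]. Put
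$$B_p=\sum_{i\in G_p}\ell_ig_i\in\mathbb C^2,\qquad\text{so that}\quad\sum_pB_p=0.$$

Take $j\in G_0$ in (2). The coefficient $\epsilon_\sigma\det(w_j,w_\sigma)$ equals $|\det U_\sigma|$ times the value of $\ell_j$ at the vertex $\sigma$ of $P$, so it is positive. It therefore equals $\kappa\,|\det(g_i,g_{i'})|$, where $\{i,i'\}$ is the complement of $\sigma\cup j$ and $\kappa>0$ is constant.

By (1), the pairs that occur are those with $i\in G_p$, $i'\in G_{p'}$ and $1\le p\le s<p'\le p+s$. For these, $\det(g_i,g_{i'})>0$. Hence
$$a_w=\kappa\sum_{p=1}^s\det(B_p,D_p),\qquad D_p=B_{s+1}+\dots+B_{s+p}.\tag{4}$$
The vectors $B_1,\dots,B_s,D_1,\dots,D_s$ are coordinates on
$$E=\Big\{B\in(\mathbb C^2)^{2s+1}:\sum_p B_p=0\Big\}.$$
So the sum in (4) is a nondegenerate quadratic form on $E$. Its dual form pairs $\det(g,B_p)$ with $\det(h,D_{p'})$ to $\delta_{pp'}\det(g,h)$. It pairs two forms in $B_1,\dots,B_s$, or two forms in $D_1,\dots,D_s$, to zero.

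Substitute $B_{s+p}=D_p-D_{p-1}$, with $D_0=0$, and $B_0=-B_1-\dots-B_s-D_s$. For all $p,p'$ this gives
$$\big\langle\det(g,B_p),\det(h,B_{p'})\big\rangle=\begin{cases}\pm\det(g,h)&\text{if }p'-p\equiv\pm s,\\0&\text{otherwise.}\end{cases}\tag{5}$$
The pairs $\{p,p+s\}$ are the edges of a cycle of length $2s+1$.

**The sizes of the runs.** By (1), the set $J_p=G_{p+1}\cup\dots\cup G_{p+s}$ is a nonface. So $|J_p|\ge k+1$, where $k=\lfloor d/2\rfloor$. We also have
$$|G_p|+|J_p|+|J_{p+s}|=d+3.$$
If $d$ is even, every $G_p$ is a singleton. If $d$ is odd, then for each $p$ exactly one of the following holds:
$$|G_p|=2,\qquad |J_p|=k+2,\qquad |J_{p+s}|=k+2.$$
In that case, the edges $\{p-s,p\}$ with $|J_p|=k+2$ form a perfect matching of the singleton runs.

**Nondegeneracy.** Since $|G_p|\le2$, the map $(y_0,y)\mapsto B$ embeds $\mathbb C^{d+1}$ into $E$. Its image is cut out by one form $\det(g_i,B_p)$ for each singleton $G_p=\{i\}$. The restriction of (4) to this image is nondegenerate if the Gram matrix of these forms is invertible.

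By (5), the Gram matrix is the adjacency matrix, with nonzero weights, of the subgraph of our cycle induced on the singletons. For even $d$, this subgraph is the whole odd cycle, and the determinant is twice the product of the weights. For odd $d$, it is a union of paths with a perfect matching. The determinant is then, up to sign, the product of the squared weights of the matching. Both are nonzero. ∎

## 6 Dimension at most five

Let $\Gamma$ be the simplicial complex of a simple $e$-polytope $\Delta$. Assign a point $v_j\in\mathbb C^e$ to each vertex of $\Gamma$, and put
$$V_\Gamma(v)=\sum_{\sigma\in\Gamma(e)}\epsilon_\sigma\det v_\sigma.$$
For $e=0$ this is $\pm1$, and for $e=1$ it is the difference of two points. We need two lemmas about these signed volumes. The first restricts to a skew form of rank at least four, in the spirit of [7].

**Lemma 6.1.** *Let $e\ge2$. The critical locus of $V_\Gamma$ has codimension $4$ if $\Delta$ is combinatorially a product of simplices, and codimension at least $6$ otherwise.*

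*Proof.* The fundamental cycle of the boundary of a simplex is a wedge product of differences of vertices. So for a product of simplices, $V_\Gamma$ is the determinant of an $e\times e$ matrix of independent linear forms. Its critical locus is the locus of corank at least two, which has codimension $4$.

A simple polytope whose $2$-faces are all triangles or quadrilaterals is combinatorially a product of simplices (Wiemeler; see [11, Theorem 2.1]). So otherwise some face $\tau\in\Gamma$ of size $e-2$ has as its link a cycle $1,2,\dots,m$ with $m\ge5$.

Let $T=\tau\cup\{1,2,3,4\}$, and let $L$ be the linear space on which $v_j=0$ for $j\notin T$. Every component of the critical locus is a cone. It therefore meets $L$ in a set whose codimension in $L$ is at most its own. So it suffices to bound the critical locus of $V_\Gamma|_L$.

Let $c_1,\dots,c_e\in\mathbb C^T$ be the columns of the $(e+2)\times e$ matrix $v_T$. Then
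$$V_\Gamma|_L=\beta\wedge c_1\wedge\dots\wedge c_e,\qquad\beta\in\textstyle\bigwedge^2\mathbb C^T,$$
where $\beta_{ab}\ne0$ exactly when $T\setminus\{a,b\}\in\Gamma$. Among the indices $1,2,3,4$, the nonzero coefficients are $\beta_{12},\beta_{14},\beta_{34}$. The corresponding Pfaffian is nonzero, so $\beta$ has rank $\rho\ge4$.

View $\beta$ as an alternating form on $(\mathbb C^T)^*$, and let $N$ be the annihilator of the columns. There are three cases.

- If $\dim N=2$, then $v$ is critical exactly when $N\subseteq\ker\beta$. This has codimension at least $2\rho\ge8$.
- The matrices with $\dim N\ge4$ have codimension $8$.
- The matrices with $\dim N=3$ have codimension $3$. Such a matrix is critical exactly when $\beta|_N=0$.

It remains to see that $\beta|_N=0$ imposes three conditions. The equations $\beta(a,b)=\beta(a,c)=\beta(b,c)=0$ have independent differentials unless $a,b,c$ span at most a line modulo $\ker\beta$. That exceptional set has codimension $2(\rho-1)\ge6$. Hence the last case contributes codimension at least $3+3$. ∎

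**Lemma 6.2.** *Let $\Gamma$ be a simplicial $2$-sphere. Consider configurations $v_j\in\mathbb C^2$ indexed by its vertices, with no three points collinear. The common zeros of the areas $\alpha_j=V_{\operatorname{lk}(j)}(v)$ have codimension at least $3$, unless $\Gamma$ is an octahedron. In that case its three diagonals are parallel at every common zero.*

*Proof.* If $j$ has degree three, then $\alpha_j$ never vanishes. So assume that all degrees are at least four.

For a cycle, the area is $\pm\sum_t\det(v_t,v_{t+1})$. Its derivative with respect to $v_t$ is nonzero, since $v_{t-1}\ne v_{t+1}$. Thus $d\alpha_j$ involves $v_l$ exactly when $l$ is adjacent to $j$.

Suppose that two nonadjacent vertices $j,l$ have different sets of neighbors. Then $d\alpha_j$ and $d\alpha_l$ are independent, and neither involves $v_l$. Any neighbor of $l$ supplies a third independent differential.

Otherwise the graph of $\Gamma$ is complete multipartite, say with $m$ vertices. By planarity its parts have size at most two, so every degree is at least $\max(4,m-2)$. The degrees sum to $6m-12$. This forces $m=6$ with all degrees four, so $\Gamma$ is an octahedron. Each $\alpha_j$ is then, up to sign, the determinant of two of its diagonals. ∎

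*Proof of Theorem 1.2(3).* By part 2, we may assume $r\ge3$. We verify the hypothesis of Lemma 3.2. Let $M^\circ$ consist of the matrices $w=(x\,|\,U)$ with the following two properties.

- All maximal minors are nonzero.
- For any $d-2$ rows and any three disjoint pairs of further rows, the three hyperplanes spanned by the $d-2$ rows and one pair meet only in the span of the $d-2$ rows.

This set is dense, open, and stable under $\mathrm{GL}_{d+1}$ and row scaling.

Let $M_S\subset M^\circ$ be the stratum on which $x_i=0$ exactly for $i\in S$. It is empty unless $e=d-|S|\ge0$, and then it has codimension $|S|$. We must show that the singular points of $V(F)$ have codimension greater than $e$ in $M_S$.

Row scaling and the action of $\mathrm{GL}_d$ on $U$ preserve $M_S$ and rescale $F$. Together they act transitively on the possible values of $(x_j)_{j\notin S}$ and $(u_i)_{i\in S}$. We may therefore compute codimensions in the slice where the $u_i$, $i\in S$, are the standard basis of $\mathbb C^S$, and
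$$x_j=1,\qquad u_j=(h_j,v_j)\in\mathbb C^S\times\mathbb C^e\qquad(j\notin S).$$
The points $v_j$ are in affinely general position.

**Case 1: $S$ is a nonface.** By $(*)$ we have $|C(S)|>e$. Also $2|S|\ge d+1$, so $e\le2$. For $i\in C(S)$, put $\Gamma_i=\operatorname{lk}(S\setminus i)$, a sphere of dimension $e$. On the slice,
$$\frac{\partial F}{\partial x_i}=\pm V_{\Gamma_i}\big((h_{ji},v_j)_j\big)=\sum_{j}\pm h_{ji}\,V_{\operatorname{lk}_{\Gamma_i}(j)}(v),$$
where $j$ runs over the vertices of $\Gamma_i$. For fixed $v$, these are linear forms in pairwise disjoint sets of variables $h_{ji}$. If none of them is zero, they impose $|C(S)|>e$ independent conditions.

For $e\le1$, none of them is ever zero. For $e=2$, Lemma 6.2 shows that one of them is zero only on a set of $v$ of codimension at least $3$. Indeed, three parallel diagonals are excluded by the second property of $M^\circ$. This settles Case 1.

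**Case 2: $S$ is a face.** The restriction of $F$ to the slice is $\pm V_{\operatorname{lk}(S)}(v)$, and a singular point of $V(F)$ is a critical zero of this restriction. There is none for $e\le1$. For $e\ge2$, Lemma 6.1 gives codimension greater than $e$, unless $e\in\{4,5\}$ and the face of $P$ indexed by $S$ is a product of simplices. We show that this exception contradicts $(*)$. Note that $d\ge4$ here, so any two facets of $P$ meet.

If $S=\varnothing$, then $P$ is a product of $n-d\ge4$ simplices. As $d\le5$, one factor is a segment. This gives two disjoint facets.

Otherwise $d=5$, $e=4$ and $S=\{i\}$. Facet $i$ has $n-1\ge8$ facets of its own, so it is a $4$-cube and $n=9$. The other eight indices form four pairs $\{a,a'\}$ with $\{i,a,a'\}\notin\Sigma$. For two such pairs,
$$C(\{i,a,a',b,b'\})\subseteq\{i\}.$$
Condition $(*)$ forces equality, so $\{a,a',b,b'\}\in\Sigma$. Triples taken from three different pairs lie in $\operatorname{lk}(i)$. Thus every triple of the eight indices is a face of $\Sigma$.

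By Radon's theorem, any seven vertices of the polar polytope in $\mathbb R^5$ split into two sets whose convex hulls meet. Neither set is a face, and one has at most three elements. This is a contradiction. ∎

## 7 Fixed normal fans

Although adjoints are rarely smooth, their generic singularities are mild. Bath, Mustaţă and Walther prove that an irreducible complex polynomial of degree at most one in each variable defines a hypersurface with rational singularities [2, Theorem 1.1]. In particular, that hypersurface is normal. The first two parts below are applications of their theorem.

**Theorem 7.1.** *Let $P$ be a simple polytope with normal fan $\Sigma$ and any ray matrix $U$.*

1. *If $P$ is not combinatorially a product, then $\mathcal A_\Sigma$ is irreducible with rational singularities, and $\dim\operatorname{Sing}(\mathcal A_\Sigma)\le n-4$. For generic $z$, the affine adjoint $\{\operatorname{Adj}_\Sigma(Uy+z)=0\}\subset\mathbb C^d$ has rational singularities.*
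2. *If $r\ge1$, then a generic polytope of the combinatorial type of $P$ has an irreducible adjoint in $\mathbb P^d$ with rational singularities.*
3. *If $d=2$, then for generic $z$ the projective adjoint curve is smooth.*

*Proof.* In characteristic zero, rational singularities pass to the general fiber of a morphism. This follows by applying generic smoothness and generic base change to a resolution.

(1) In a factorization of $\operatorname{Adj}_\Sigma$, the two factors use disjoint sets of variables. Its monomials are then exactly the products of monomials of the factors. So $\Sigma$ is a join, and $P$ is combinatorially a product. Under our hypothesis, $\operatorname{Adj}_\Sigma$ is therefore irreducible and [2] applies. Normality gives the dimension bound.

The hypersurface $\{(z,y):\operatorname{Adj}_\Sigma(Uy+z)=0\}$ is isomorphic to the product of $\mathbb C^d$ with the affine cone over $\mathcal A_\Sigma$. Its fibers over $z$ are the affine adjoints.

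(2) The polynomial $F$ is linear in each row of $w$ and in each column of $U$, and every entry occurs in it. In a factorization, each such row or column belongs to a single factor. Every row meets every column, so $F$ is irreducible. By [2] and Lemma 3.2, the hypersurface $\mathcal X$ has rational singularities, and so does its general fiber. A normal hypersurface in $\mathbb P^d$ with $d\ge2$ is irreducible.

(3) We may assume $n\ge5$. The affine curve is normal by (1), hence smooth. It remains to treat the line $y_0=0$. Order the rays counterclockwise, so that
$$u_{i-1,i}\,u_{i+1}+u_{i,i+1}\,u_{i-1}=\det(u_{i-1},u_{i+1})\,u_i.\tag{6}$$
By Lemma 3.1, $a_w(0,y)=\sum_iz_i\,\partial_i\!\operatorname{Adj}_\Sigma(Uy)$. As $z$ varies, these forms make up a linear system on $\mathbb P^1$. If no coordinate of $x=Uy$ vanishes, then (6) and $\operatorname{Adj}_\Sigma(Uy)=0$ give
$$\partial_i\!\operatorname{Adj}_\Sigma(x)=-\det(u_{i-1},u_{i+1})\prod_{l\ne i-1,i,i+1}x_l.$$
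These determinants all vanish only for a parallelogram. So the base points of the linear system lie on edge lines. Away from the edge lines, the generic member has simple zeros by Bertini's theorem, and these are smooth points of the curve.

On the edge line $\ell_j=0$, we have
$$y_0a_w=(u_{j-1,j}\ell_{j+1}+u_{j,j+1}\ell_{j-1})\prod_{l\ne j-1,j,j+1}\ell_l.$$
By (6), the first factor is a multiple of $y_0$ on this line. It is nonzero because it is positive on the edge. At most one other edge is parallel to edge $j$. Hence the restriction of $a_w$ to this line vanishes to order at most one at infinity, and the curve is not singular there. ∎

## References

[1] M. Balko, M. Scheucher and P. Valtr. Erdős–Szekeres-type problems in the real projective plane. *Proceedings of SoCG*, 2022.

[2] D. Bath, M. Mustaţă and U. Walther. Singularities of square-free polynomials. arXiv:2412.11309.

[3] C. Brüser, M. Kummer and D. Pavlov. Adjoints of polytopes: determinantal representations and smoothness. arXiv:2507.01672.

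[4] C. Brüser and J. Weigert. Geometry of adjoint hypersurfaces for polytopes. arXiv:2511.13537.

[5] P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Math.* 2:463–470, 1935.

[6] B. Grünbaum. *Convex Polytopes*, second edition. Springer, 2003.

[7] A. Kasman, K. Pedings, A. Reiszl and T. Shiota. Universality of rank 6 Plücker relations and Grassmann cone preserving maps. *Proc. Amer. Math. Soc.* 136:77–87, 2008.

[8] K. Kohn and K. Ranestad. Projective geometry of Wachspress coordinates. *Found. Comput. Math.* 20:1135–1173, 2020.

[9] S. Telen. Toric amplitudes and universal adjoints. arXiv:2504.00897.

[10] J. Warren. Barycentric coordinates for convex polytopes. *Adv. Comput. Math.* 6:97–108, 1996.

[11] L. Yu and M. Masuda. On descriptions of products of simplices. arXiv:1609.05761.

[12] G. M. Ziegler. *Lectures on Polytopes*. Springer, 1995.
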